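\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{notn}{Notation}
\newtheorem{remark}{Remark}

\newcommand\Om{\Omega}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\K{\mathcal{K}}
\newcommand\bb{\mathfrak{b}}
\newcommand\PH{\mathrm{PH}}
\newcommand\Shv{\operatorname{Shv}}
\newcommand\res{{\restriction}}
\DeclareMathOperator*{\colim}{colim}

\title[Nonabelian additivity and strong shape]{Nonabelian additivity and the strong shape of separable metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Strong homology is consistently additive on locally compact separable metric spaces, and the weakly compact cardinal used in the first proof of this fact has since been eliminated. We prove a nonabelian form of the theorem and show that here the cardinal is indispensable. In the original model, the strong and \v{C}ech homotopy groups agree on all countable sums of pointed movable continua, and every analytic space is the colimit of its compact subspaces as an $n$-topos, for every finite $n$. Each of these statements is equiconsistent with a weakly compact cardinal. So is the statement that one explicit path-connected closed subset of $\R^3$ is connected in the sense of strong shape.
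\end{abstract}

\maketitle

\section{Introduction}

Invariants of \v{C}ech type study a space through the polyhedra which approximate it. Strong shape theory assembles these polyhedra by a homotopy limit \cite{SSH}. For a compact metric space the approximations form a sequence, and the only correction to the naive answer is a $\lim^1$ term. Already for a countable sum of compacta, however, the approximations are indexed by the set $\Om$ of all functions from $\omega$ to $\omega$, and the answer comes to depend on set theory.

Marde\v{s}i\'c and Prasolov discovered this dependence when they showed that strong homology is not additive under the Continuum Hypothesis \cite{MP}. The obstructions they found, the derived limits of a system $\mathbf A$, were shown to vanish consistently by Dow, Simon, and Vaughan in degree one \cite{DSV} and by Bergfalk and Lambie-Hanson in all positive degrees \cite{BLH}. Bannister, Bergfalk, and Moore then proved that strong homology is additive and compactly supported on locally compact separable metric spaces after a Hechler iteration of weakly compact length \cite{BBM}. With Todorcevic, they traced this to a family of \emph{Partition Hypotheses} \cite{BBMT}. The large cardinal turned out to be superfluous: building on \cite{BHLH}, Bannister obtained the same conclusion by adding $\beth_\omega$ Cohen reals \cite{Ban}.

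These are all theorems about abelian groups, whereas strong homology is only the linear part of a homotopy theory. Two questions therefore remain. Does that homotopy theory behave well on countable sums? And is it governed by compact subsets? The next two definitions make these questions precise.

Let $(Y_a)$ be a polyhedral resolution of a pointed space $Y$. The \emph{strong} and \emph{\v{C}ech homotopy groups} of $Y$ are $\overline\pi_n(Y)=\pi_n(\operatorname{holim}Y_a)$ and $\check\pi_n(Y)=\lim\pi_n(Y_a)$. The set $\overline\pi_0(Y)$ consists of the strong shape morphisms from a point to $Y$; we call $Y$ \emph{strong shape connected} if there is just one. It is classical that $\overline\pi_n=\check\pi_n$ on pointed movable continua.

\begin{defn}
The \emph{sum} of pointed metric continua $Y_0,Y_1,\dots$ is the ray $[0,\infty)$ with $Y_i$ attached by its basepoint at $i$. This is a locally compact separable metric model of their wedge. We write $\mathbb Y$ for the sum of countably many Hawaiian earrings, with one $2$-sphere attached in addition at $0$.
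\end{defn}

The space $\mathbb Y$ is path-connected and locally path-connected, and it embeds as a closed subset of $\R^3$.

Write $\K(X)$ for the family of compact subsets of $X$ and $\Shv_n(X)$ for the $\infty$-category of sheaves of $n$-truncated homotopy types on $X$. These are the sheaves of sets when $n=0$ and the stacks of groupoids when $n=1$.

\begin{defn}
\emph{$n$-sheaves glue on $X$} if restriction is an equivalence
\[\Shv_n(X)\longrightarrow\lim_{K\in\K(X)}\Shv_n(K).\]
\end{defn}

For metrizable $X$ and $n=0$ this has an elementary meaning. If $p:E\to X$ is a local homeomorphism over each compact $K$, and $E$ has the weak topology with respect to the sets $p^{-1}(K)$, then $p$ is a local homeomorphism. Gluing is automatic for locally compact $X$, where stronger descent theorems are known \cite{Haine}. Recall that a metrizable space is \emph{analytic} if it is a continuous image of the irrationals; nonempty Polish spaces and their nonempty Borel subsets are examples.

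\begin{thm}\label{main}
The following statements are equiconsistent over ZFC.
\begin{enumerate}
\item There is a weakly compact cardinal.
\item For every sum $Y$ of pointed movable continua and every $n\geq0$, the map $\overline\pi_n(Y)\to\check\pi_n(Y)$ is bijective.
\item $\mathbb Y$ is strong shape connected.
\item For every $n$, $n$-sheaves glue on every analytic space.
\item Sheaves of sets glue on the irrationals.
\end{enumerate}
More precisely, the Partition Hypotheses imply (2)--(5), and each of (3) and (5) implies that the bounding number $\bb$ exceeds $\omega_1$ and is weakly compact in $L$.
\end{thm}

Thus (2)--(5) hold in the model of \cite{BBM}, and for these purposes the hypothesis of that paper is optimal. Since $\bb=\omega_1$ after adding uncountably many Cohen reals, Theorem \ref{main} and \cite{Ban} also separate the abelian theory from the nonabelian one.

\begin{cor}
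It is consistent relative to ZFC that strong homology is additive and compactly supported on locally compact separable metric spaces while (2)--(5) all fail.
\end{cor}

The theorem has limits which can be proved in ZFC. Strong homotopy groups do not literally have compact supports, even for $\mathbb Y$ (Remark \ref{supports}). Gluing fails on some separable metric spaces which are not analytic (Remark \ref{sharp}). The form of compact generation which does survive is the following.

\begin{cor}\label{shape}
Assume the Partition Hypotheses, and let $X$ be a finite-dimensional analytic space. Then $\Shv(X)\simeq\lim_{K\in\K(X)}\Shv(K)$ for sheaves of arbitrary homotopy types, and the strong shape of $X$ is the colimit, among pro-homotopy types, of the strong shapes of its compact subsets.
\end{cor}

For such spaces, then, every strong shape invariant is determined by the coherent direct system of the strong shapes of their compact subsets. This system is what Melikhov calls the strong antishape; he points out that not even \v{C}ech cohomology has been proved to be an invariant of it in general \cite{Mel}.

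The proof has three parts. We first show that the Partition Hypotheses allow homotopy limits over $\Om$ to be interchanged with certain sequential colimits (Theorem \ref{add}). We then deduce (2) by a recursion along $\omega^{<\omega}$, and (4) by repeatedly enlarging an $\Om$-indexed family of compact sets. Finally, we build from a square sequence a nontrivial cocycle with values in free groups, and carry it into $\mathbb Y$ by Whitehead products. Forcing enters only through Theorem \ref{PH}, which we quote from \cite{BBMT}.

\section{Background and preliminary definitions}

Our references are \cite{SSH} for strong shape, \cite{BK} for homotopy limits, \cite{HTT} for sheaves, and \cite{Kunen} for set theory.

\begin{notn}
We order $\Om={}^\omega\omega$ coordinatewise and give it the product topology, in which it is homeomorphic to the irrationals. The sets $\Om_f=\{z\mid z\leq f\}$ are cofinal in $\K(\Om)$. We write $f\leq^m g$ if $f(i)\leq g(i)$ for all $i\geq m$, and $f\leq^*g$ if this holds for some $m$. The symbol $=^*$ denotes agreement at all but finitely many points of the common domain. A \emph{chain} is a nonempty weakly increasing tuple $\vec f=(f_0,\dots,f_k)$, and $\vec f^{\,i}$ is the result of deleting $f_i$.
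\end{notn}

The following combines the $\sigma$-directedness of $\leq^*$ with \cite[Lemma 3]{BBM}.

\begin{lem}\label{cofinal}
If a countable union of subsets of $\Om$ is $\leq^*$-cofinal, then one of them is $\leq^m$-cofinal for all large $m$.
\end{lem}

Let $\Om^\uparrow$ be the set of strictly increasing elements of $\Om$.

\begin{defn}[\cite{BBMT}]
$\PH_r$ asserts that for every $c:(\Om^\uparrow)^{r+1}\to\omega$ there is a map $\Phi$ into $\Om^\uparrow$, defined on the nonempty tuples from $\Om^\uparrow$ of length at most $r+1$, such that:
\begin{itemize}
\item $f\leq^*\Phi(f)$, and $\Phi(\vec f)\leq^*\Phi(\vec g)$ whenever $\vec f$ is a subsequence of $\vec g$;
\item $c(\Phi(\vec f_0),\dots,\Phi(\vec f_r))$ takes a single value on the sequences in which $\vec f_i$ has length $i+1$ and each term is a subsequence of the next.
\end{itemize}
We write $\PH$ for the conjunction of all the $\PH_r$.
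\end{defn}

\begin{thm}[{\cite[\S6]{BBMT}}]\label{PH}
A finite support iteration of Hechler forcing of weakly compact length forces $\PH$.
\end{thm}

For regular $\lambda>\omega_1$, the principle $\square(\lambda)$ provides clubs $C_\beta\subseteq\beta$, for limit $\beta<\lambda$, with two properties. First, $C_\beta\cap\alpha=C_\alpha$ at each limit point $\alpha<\beta$ of $C_\beta$. Second, no club $C\subseteq\lambda$ satisfies $C\cap\alpha=C_\alpha$ at all its limit points.

\begin{thm}[Jensen, Todorcevic; see {\cite[\S1]{Tod}}]\label{square}
If $\lambda>\omega_1$ is regular and $\square(\lambda)$ fails, then $\lambda$ is weakly compact in $L$.
\end{thm}

From now on, limits, colimits, and fibers of homotopy types are homotopy limits, colimits, and fibers. A type is \emph{$n$-truncated} if its homotopy groups vanish above degree $n$. Filtered colimits commute with finite limits and with homotopy groups. A limit over a directed preorder is unchanged by restriction along a monotone map with directed domain and cofinal range. We use four further standard facts.

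\begin{enumerate}
\item[(A)] Let $F$ be a strict inverse system of spaces. Suppose that maps $b(\vec f):|\Delta^k|\to F(f_0)$ are given for all chains $\vec f=(f_0,\dots,f_k)$, and that the $i$th face of $b(\vec f)$ is the image of $b(\vec f^{\,i})$. Then $b$ determines a point of $\lim F$. Degeneracies may be ignored by \cite[6.5.3.7]{HTT}.
\item[(B)] For a system $M$ of abelian groups, $\pi_j\lim K(M,s)=\lim^{s-j}M$. For a system $G$ of groups, a cocycle $w_{fh}=w_{fg}\cdot(w_{gh}\res f)$ determines a point of $\lim K(G,1)$. This point lies in the base component if and only if $w_{fg}=v_f\cdot(v_g\res f)^{-1}$ for some $v_f\in G_f$. Here $\res f$ denotes the bonding map.
\item[(C)] Let $(Z_k)$ be a tower of pointed types with $(\pi_1Z_k)$ Mittag-Leffler. By the Milnor sequence, an element of $\pi_0\lim Z_k$ which is trivial in every $\pi_0Z_k$ is trivial.
\item[(D)] Equivalences of truncated sheaves are detected on stalks. The sections of a sheaf over a closed subset of a compact metric space are the colimit of its sections over the open neighborhoods of that subset \cite[\S7.1.5]{HTT}.
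\end{enumerate}

\section{An additivity theorem for $\Om$-systems of homotopy types}

\begin{defn}
An \emph{$\Om$-system of $n$-types} is a sequence $P_0\to P_1\to\cdots$ of $\Om$-indexed inverse systems of $n$-truncated types such that $P_m(g)\to P_m(f)$ is an equivalence whenever $f\leq g$ agree on $[m,\infty)$. We put $P_\infty=\colim_mP_m$.
\end{defn}

\begin{thm}\label{add}
Assume $\PH_{n+1}$. For every $\Om$-system of $n$-types, the map
\[\colim_m\,\lim P_m\longrightarrow\lim P_\infty\]
is an equivalence.
\end{thm}

\begin{remark}
Given towers $(G_{i,k})_k$ of abelian groups, take $P_m(f)=K(\prod_{i\geq m}G_{i,f(i)},s)$. The theorem then says that $\lim^s$ commutes with products modulo sums. By the Five Lemma it commutes with sums, which is the additivity statement of \cite{BBM}.
\end{remark}

The heart of the proof is the next lemma. Its barycentric subdivision is the geometric counterpart of the cochain computations of \cite{BLH,BBM}; a simplicial reading of the Partition Hypotheses appears in \cite{BBMT}.

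\begin{lem}\label{point}
Assume $\PH_{n+1}$. If $(P_m)$ is an $\Om$-system of $n$-types and every $P_\infty(f)$ is contractible, then some $\lim P_m$ is nonempty.
\end{lem}

\begin{proof}
Represent the system by a strictly commuting diagram of Kan complexes. Let $f^{(m)}$ be $f$ with its first $m$ values changed to $0$, and replace $P_m(f)$ by the equivalent complex $P_m(f^{(m)})$. We now have strictly compatible maps $P_m(g)\to P_{m'}(f)$ whenever $m\leq m'$ and $f\leq^{m'}g$.

Let $r=n+1$. For each $\leq^*$-chain $\vec f=(f_0,\dots,f_k)$ with $k\leq r$, we choose an integer $N(\vec f)$ and a $k$-simplex $a(\vec f)$ of $P_{N(\vec f)}(f_0)$ such that:
\begin{itemize}
\item $\vec f$ is a $\leq^{N(\vec f)}$-chain;
\item if $k>0$, then $N(\vec f^{\,i})\leq N(\vec f)$ and the $i$th face of $a(\vec f)$ is the image of $a(\vec f^{\,i})$.
\end{itemize}
This is done by recursion on $k$. The simplices already chosen define a map $\partial\Delta^k\to P_\infty(f_0)$. It extends over $\Delta^k$, and the extension and its finitely many face identities come from a finite stage.

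Apply $\PH_r$ to the coloring $N$ of chains of length $r+1$, extended arbitrarily to other tuples. We obtain $\Phi$ and a constant value $N_0$. By Lemma \ref{cofinal}, there is an $m\geq N_0$ for which
\[\Upsilon=\{f\in\Om^\uparrow\mid f\leq^m\Phi(f)\}\]
is $\leq^m$-cofinal.

Let $\vec f=(f_0,\dots,f_k)$ be a $\leq^m$-chain in $\Upsilon$ with $k\leq r$. A simplex of the barycentric subdivision of $\Delta^k$ is a flag $\sigma_0\subsetneq\dots\subsetneq\sigma_j$ of nonempty subsets of $\{0,\dots,k\}$. Associate to it the chain
\[\vec g=\big(\Phi(\vec f\res\sigma_0),\dots,\Phi(\vec f\res\sigma_j)\big).\]
By lengthening $\vec f$ and completing the flag, we exhibit $\vec g$ as a subchain of a chain of color $N_0$. Hence $N(\vec g)\leq m$. The same observation shows, for $i\in\sigma_0$, that
\[f_0\leq^m f_i\leq^m\Phi(f_i)\leq^m g_0.\]
So $a(\vec g)$ has an image in $P_m(f_0)$. These images are compatible with faces, and together they define a map $b(\vec f):|\Delta^k|\to|P_m(f_0)|$. By construction, the $i$th face of $b(\vec f)$ is the image of $b(\vec f^{\,i})$.

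For $k>r$, every map from $\partial\Delta^k$ to an $n$-truncated type extends over $\Delta^k$. We may therefore extend $b$ recursively to all chains in $\Upsilon$. By (A), it is a point of the limit of $P_m$ over $(\Upsilon,\leq^m)$, and by cofinality this limit is $\lim P_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{add}]
Suppose first that every $P_\infty(f)$ is contractible. Then $\colim_m\lim P_m$ is nonempty by Lemma \ref{point}. Any map into it from a sphere $S^k$ comes from some $u:S^k\to\lim P_{m_0}$. For $m\geq m_0$, let $P'_m(f)$ be the fiber over $u$ of the diagonal $P_m(f)\to P_m(f)^{S^k}$; for $m<m_0$, let it be empty. This is an $\Om$-system of $n$-types with contractible colimits. Hence some $\lim P'_m$ has a point, which is a nullhomotopy of $u$ in $\lim P_m$. So $\colim_m\lim P_m$ is contractible.

In general, fix $x\in\lim P_\infty$ and let $P'_m(f)$ be the fiber of $P_m(f)\to P_\infty(f)$ over $x$. The map $P_\infty(g)\to P_\infty(f)$ is an equivalence when $f\leq g$ and $f=^*g$, so $(P'_m)$ is an $\Om$-system of $n$-types. The first case applies to it, and $\colim_m\lim P'_m$ is the fiber over $x$ of the map in the theorem.
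\end{proof}

\section{The strong homotopy groups of sums}\label{sums}

Let $Y$ be the sum of pointed continua $Y_i$, and write $Y_i$ as the inverse limit of pointed connected compact polyhedra $Y_{i,k}$. For $f\in\Om$, attach $Y_{i,f(i)}$ to the ray at $i$. As for disjoint sums \cite[Theorem 6]{MP}, these polyhedra form a resolution of $Y$. Indeed, applying compactness to one summand at a time, every open cover of $Y$ is refined by the preimage of an open cover of one of them, and every neighborhood of the image of $Y$ in one of them contains the image of a later one. Collapsing the ray, we obtain
\[\overline\pi_n(Y)=\pi_n\lim_fU_f,\qquad \check\pi_n(Y)=\lim_f\pi_nU_f,\qquad\text{where }U_f=\bigvee_iY_{i,f(i)}.\]
The continuum $Y_i$ is \emph{pointed movable} if for every $k$ there is a $k'\geq k$ such that $Y_{i,k'}\to Y_{i,k}$ factors, up to pointed homotopy, through every bonding map into $Y_{i,k}$. This holds when the bonding maps have sections, so the summands of $\mathbb Y$ are pointed movable.

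\begin{lem}\label{connected}
Assume $\PH$, and let every $Y_i$ be pointed movable. Let $\Psi$ be a functor from pointed connected types to pointed connected $n$-truncated types which preserves sequential colimits. Then $\lim_f\Psi(U_f)$ is connected.
\end{lem}

\begin{proof}
For $s\in\omega^{<\omega}$, let $\Gamma_s$ be the limit of $\Psi(U_f)$ over those $f$ with $f(j)\leq s(j)$ for all $j<|s|$. Then $\Gamma_s\simeq\lim_k\Gamma_{s^\frown k}$. Put $i=|s|$. By cofinality, the tower $(\Gamma_{s^\frown k})_k$ is the image of $(Y_{i,k})_k$ under the functor
\[Z\longmapsto\lim_f\Psi\Big(\bigvee_{j<i}Y_{j,s(j)}\vee Z\vee\bigvee_{j>i}Y_{j,f(j)}\Big).\]
Movability therefore makes $(\pi_1\Gamma_{s^\frown k})_k$ Mittag-Leffler. Suppose that $y\in\pi_0\Gamma_\emptyset$ is nontrivial. Using (C) repeatedly, we find a $z\in\Om$ such that $y$ is nontrivial in every $\pi_0\Gamma_{z\res m}$.

Let $f[m]$ agree with $z$ below $m$ and with $\max(f,z)$ from $m$ on. Since $f[m+1]\leq f[m]$, the types $P_m(f)=\Psi(U_{f[m]})$ form an $\Om$-system, and $\lim P_m\simeq\Gamma_{z\res m}$ by cofinality. The $i$th summand of $U_{f[m]}$ is $Y_{i,z(i)}$ once $m>i$. Hence $\colim_mU_{f[m]}\simeq U_z$, and $P_\infty$ is the constant system $\Psi(U_z)$. Theorem \ref{add} now gives $\colim_m\Gamma_{z\res m}\simeq\Psi(U_z)$. This type is connected, contradicting the choice of $z$.
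\end{proof}

\begin{thm}\label{movable}
$\PH$ implies statement (2) of Theorem \ref{main}, and hence statement (3).
\end{thm}

\begin{proof}
Lemma \ref{connected} for $\Psi=\tau_{\leq1}$ shows that $\lim\tau_{\leq1}U_f$ is a $K(\check\pi_1(Y),1)$. For $\Psi=K(\pi_t(\,\cdot\,),s)$ it shows that $\lim^s\pi_tU_f=0$ whenever $t\geq2$ and $s\geq1$. Thus, for $t\geq2$, the fiber of $\lim\tau_{\leq t}U_f\to\lim\tau_{\leq t-1}U_f$ over the basepoint is a $K(\check\pi_t(Y),t)$. By induction, $\lim\tau_{\leq t}U_f$ is connected, with homotopy groups $\check\pi_j(Y)$ for $j\leq t$. These types therefore form the Postnikov tower of their limit, which is $\lim U_f$.
\end{proof}

\begin{notn}\label{Ynot}
For the space $\mathbb Y$ we take $U_f=S^2\vee W_f$, where $W_f$ is a wedge of circles $x_{i,j}$ indexed by $I_f=\{(i,j)\mid j\leq f(i)\}$. The bonding maps collapse the extra circles. We write $G_f$ for the free group $\pi_1W_f$.
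\end{notn}

\begin{remark}\label{supports}
The words $\prod_{1\leq k\leq f(0)}[x_{0,k},x_{k,0}]$ form an element of $\lim G_f=\pi_1\lim W_f$, which is a retract of $\overline\pi_1(\mathbb Y)$. This element involves every earring, so it comes from no compact subset of $\mathbb Y$. Hence $\overline\pi_1$ fails in ZFC to have compact supports. Melikhov likewise uses the fundamental group to separate strong shape from fine shape \cite{Mel}.
\end{remark}

\section{A gluing theorem for analytic spaces}

Throughout this section we assume $\PH$. Fix an analytic space $X$ with a metric bounded by $1$, and an object $E=(E_K)$ of $\lim_K\Shv_n(K)$. If $Z$ lies in a compact set $K$, write $E(Z)$ for the sections of the restriction of $E_K$ to $Z$. This does not depend on $K$. Put $E_x=E(\{x\})$.

An \emph{ideal} is a family $\A\subseteq\K(X)$ which covers $X$ and is closed under finite unions and closed subsets. For $Z\subseteq X$ let
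\[E_\A(Z)=\lim_{K\in\A}E(K\cap Z).\]
On the open subsets of any subspace of $X$, this formula defines an $n$-truncated sheaf, being a limit of direct images of such sheaves.

Call $\A$ an \emph{$\Om$-ideal} if there is a monotone map $f\mapsto K_f$ from $\Om$ onto a cofinal family of nonempty members of $\A$. The images of the sets $\Om_f$ under a continuous surjection $\Om\to X$ generate one. The ideal $\K(X)$ need not be an $\Om$-ideal, even for $X=\mathbb Q$, so we will construct an $\Om$-ideal which has the same sections.

Split each $f\in\Om$ into functions $f_{[j]}(i)=f(\langle j,i\rangle)$, using a pairing bijection with $\langle j,i\rangle\geq j$. For a nonempty compact $C$, let $B_j(C)$ be its closed $2^{-j}$-neighborhood, so that $B_0(C)=X$. Given an $\Om$-ideal $\A$ and a choice of $(K_f)$, put
\[K^m_f(C)=C\cup\bigcup_{j\geq m}\big(K_{f_{[j]}}\cap B_j(C)\big).\]
This set is compact, since a sequence in it either returns infinitely often to one piece or approaches $C$. Let $\A^x$ be the ideal generated by the sets $K^0_f(\{x\})$, and $\A^+$ the ideal generated by the sets $K^0_f(K_f)$. Both are $\Om$-ideals, and
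\[\A\subseteq\A^x\subseteq\A^+\qquad\text{for every }x\in X.\]

\begin{lem}\label{stalk}
If $Z\subseteq X$ is closed and $x\in Z$, then $\colim_mE_{\A^x}(Z\cap B_m(x))\to E_x$ is an equivalence.
\end{lem}

\begin{proof}
The types $P_m(f)=E(Z\cap K^m_f(\{x\}))$ form an $\Om$-system. For fixed $f$, the compact sets involved decrease to $\{x\}$, so by (D) the system $P_\infty$ is constant with value $E_x$. For fixed $m$, the sets $K^m_f(\{x\})$ are cofinal among the members of $\A^x$ contained in $B_m(x)$: the pieces with $j<m$ can be absorbed by increasing $f_{[m]}$. Hence $\lim P_m\simeq E_{\A^x}(Z\cap B_m(x))$, and Theorem \ref{add} applies.
\end{proof}

\begin{lem}\label{tower}
Let $\cdots\to F_1\to F_0$ be a tower of $n$-truncated sheaves on a topological space. If each of its maps factors through a contractible type on every stalk, then $\lim_kF_k$ is the terminal sheaf.
\end{lem}

\begin{proof}
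All the stalks of the $F_k$ are nonempty. Consider any map $F\to G$ of sheaves with nonempty stalks which is nullhomotopic on every stalk, where $G$ is $j$-truncated and $j\geq0$. Factor it as $F\to H\to G$, where $H$ is the $(j-1)$-truncation of $F$ relative to $G$. On each stalk, $F\to H$ is surjective on $\pi_0$ and $\pi_j$, while $H\to G$ is injective on $\pi_i$ for $i\geq j$. It follows that $H$ is $(j-1)$-truncated.

Applying this $n+1$ times, we see that $F_{k+n+1}\to F_k$ factors through a $(-1)$-truncated sheaf with nonempty stalks. Such a sheaf is terminal. A cofinal subtower is thus interleaved with a tower of terminal sheaves.
\end{proof}

Fix an $\Om$-ideal $\A_0$, let $\A_{k+1}=\A_k^+$, and let $\B=\bigcup_k\A_k$. If $(K_{k,f})_f$ generates $\A_k$, then the sets $\bigcup_{k\leq f(0)}K_{k,f}$ generate $\B$. So $\B$ is an $\Om$-ideal.

\begin{lem}\label{dense}
For every compact $L\subseteq X$, the map $E(L)\to E_\B(L)$ is an equivalence.
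\end{lem}

\begin{proof}
Fix $t\in E_\B(L)\simeq\lim_kE_{\A_k}(L)$. Regard $E_{\A_k}$ as a sheaf on $L$, and let $F_k$ be the fiber of $E_L\to E_{\A_k}$ over $t$. For each $x\in L$, the map $F_{k+1}\to F_k$ factors through the fiber of $E_L\to E_{\A_k^x}$, because $\A_k\subseteq\A_k^x\subseteq\A_{k+1}$. By Lemma \ref{stalk}, this last fiber has a contractible stalk at $x$. Lemma \ref{tower} shows that $\lim_kF_k(L)$ is contractible, and this is the fiber of $E(L)\to E_\B(L)$ over $t$.
\end{proof}

\begin{thm}\label{glue}
$\PH$ implies statement (4) of Theorem \ref{main}, and hence statement (5).
\end{thm}

\begin{proof}
Let $Z\subseteq X$ be closed. By Lemma \ref{dense}, the functor $L\mapsto E(L\cap Z)$ on $\K(X)$ is the right Kan extension of its restriction to $\B$. Therefore $E_{\mathcal C}(Z)\simeq E_\B(Z)$ for every ideal $\mathcal C\supseteq\B$. In particular,
\[E_{\K(X)}(B_m(x))\simeq E_{\B^x}(B_m(x))\]
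for all $x$ and $m$. By Lemma \ref{stalk}, the stalk of $E_{\K(X)}$ at $x$ maps by an equivalence to $E_x$.

The functor $E\mapsto E_{\K(X)}$ is right adjoint to the restriction functor $\Shv_n(X)\to\lim_K\Shv_n(K)$. We have shown that the counit is an equivalence on stalks, hence an equivalence. Restriction is conservative by (D), so the unit is an equivalence too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{shape}]
For a finite-dimensional separable metric space $Z$, truncation gives $\Shv(Z)\simeq\lim_n\Shv_n(Z)$ \cite[7.2.1.10, 7.2.3.6]{HTT}. Restriction commutes with truncation, so the first assertion follows from Theorem \ref{glue}. The strong shape of $Z$ is the pro-type which corepresents the functor sending a type $P$ to the sections $\Gamma(Z,P)$ of the constant sheaf \cite[\S7.1.6]{HTT}. The second assertion is thus the equivalence $\Gamma(X,P)\simeq\lim_K\Gamma(K,P)$.
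\end{proof}

\section{Coherence over compact sets and the principle $\square(\bb)$}

The remaining two sections take place in ZFC.

\begin{defn}
A \emph{coherent family on $X$} consists of functions $\varphi_K:K\to\Z$, for $K$ in a cofinal subset of $\K(X)$, with $\varphi_K=^*\varphi_L$ for all $K$ and $L$. It is \emph{trivial on $O\subseteq X$} if there is a $\psi:O\to\Z$ which agrees with each $\varphi_K$ at all but finitely many points of each compact subset of $O\cap K$. It is \emph{trivial} if it is trivial on $X$, and \emph{locally trivial} if it is trivial on a neighborhood of every point.
\end{defn}

No continuity is required of these functions. A locally trivial family on $\Om$ is trivial, since every open cover of $\Om$ is refined by a clopen partition and a compact set meets only finitely many of its pieces.

\begin{lem}\label{gluetrivial}
If sheaves of sets glue on a metrizable space $X$, then every coherent family on $X$ is locally trivial.
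\end{lem}

\begin{proof}
By taking restrictions, assume that $\varphi_K$ is defined for every compact $K$. For $U$ open in $K$, let $E_K(U)$ be the set of functions $U\to\Z$ which differ from $\varphi_K$ on a locally finite subset of $U$. Evaluation identifies each stalk of $E_K$ with $\Z$, so the sheaves $E_K$ are compatible under restriction. The sheaf to which they glue has a section near any given point. The values of that section trivialize the family there.
\end{proof}

For families on $\Om$ we write $\varphi_f$ for $\varphi_{\Om_f}$. For $f\leq g$ we put $d_{fg}=\varphi_g\res\Om_f-\varphi_f$, a finitely supported function. Let $F(S)$ denote the free group on $S$; for $S\subseteq S'$, restriction $F(S')\to F(S)$ deletes the extra letters. Call the family \emph{liftable} if there are words $w_{fg}\in F(\Om_f)$ with abelianizations $d_{fg}$ such that $w_{fh}=w_{fg}\cdot(w_{gh}\res f)$ whenever $f\leq g\leq h$.

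\begin{thm}\label{nontrivial}
If $\bb=\omega_1$, or if $\bb>\omega_1$ and $\square(\bb)$ holds, then there is a nontrivial liftable coherent family on $\Om$.
\end{thm}

\begin{proof}
Let $\lambda=\bb$. We build a coherent sequence on $\lambda$, lift it to free groups, and transfer it to $\Om$. That squares yield nontrivial coherent sequences is well known \cite{Tod,Konig}; we give the particular construction we need.

\emph{The sequence.} For limit $\beta<\lambda$, let $D_\beta=\{0\}$ if $\lambda=\omega_1$. Otherwise fix a $\square(\lambda)$-sequence, and let $D_\beta$ consist of $0$ and the limit points of $C_\beta$ below $\beta$. If $D_\beta$ is bounded in $\beta$, then $\beta$ has countable cofinality, and we fix an increasing sequence $(\beta_i)_{i<\omega}$ cofinal in $\beta$ with $\beta_0=\max D_\beta$. We want functions $e_\beta:\beta\to\lambda$ such that
\[e_\beta\res\alpha=^*e_\alpha\ \text{ for }\alpha<\beta,\qquad e_\beta\res\alpha=e_\alpha\ \text{ for }\alpha\in D_\beta.\]
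If $\lambda=\omega_1$, take the usual coherent sequence of injections into $\omega$ \cite[II.5]{Kunen}. If $\lambda>\omega_1$, proceed by recursion. At successors, extend by the value $0$. If $D_\beta$ is unbounded, let $e_\beta=\bigcup_{\alpha\in D_\beta}e_\alpha$. If it is bounded, let $e_\beta$ agree with $e_{\beta_0}$ below $\beta_0$ and with $e_{\beta_{i+1}}$ on $[\beta_i,\beta_{i+1})$, except that $e_\beta(\beta_0)=\beta$. When $\lambda>\omega_1$, induction also gives:
\begin{equation}\label{next}
\text{for }\xi\in D_\beta,\quad e_\beta(\xi)\text{ is the least element of }D_\beta\cup\{\beta\}\text{ above }\xi.
\end{equation}

\emph{The lift.} Write $[e]$ for the characteristic function of the graph of $e$. For $\alpha\leq\beta$ we choose $v_{\alpha\beta}\in F(\alpha\times\lambda)$ with abelianization $[e_\beta\res\alpha]-[e_\alpha]$, so that
\[v_{\alpha\beta}=v_{\alpha\gamma}\cdot(v_{\gamma\beta}\res\alpha)\ \text{ for }\alpha\leq\gamma\leq\beta,\qquad v_{\alpha\beta}=1\ \text{ if }\alpha=\beta\text{ or }\alpha\in D_\beta.\]
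We use recursion on $\beta$. It suffices to make compatible choices of $v_{\gamma\beta}$ for a cofinal set of $\gamma<\beta$, since the first identity then defines the rest. At a successor $\beta=\gamma+1$, any word $v_{\gamma\beta}$ with the right abelianization will do. If $D_\beta$ is unbounded, put $v_{\gamma\beta}=1$ for $\gamma\in D_\beta$. Otherwise put $v_{\beta_0\beta}=1$. Then let $v_{\beta_{i+1}\beta}$ be $v_{\beta_i\beta_{i+1}}^{-1}v_{\beta_i\beta}$ multiplied by a word in the letters $[\beta_i,\beta_{i+1})\times\lambda$ which corrects the abelianization.

\emph{The transfer.} Fix a strictly $\leq^*$-increasing unbounded sequence $(z_\xi)_{\xi<\lambda}$ in $\Om$, and distinct $\{0,1\}$-valued $r_\eta\in\Om$ for $\eta<\lambda$. The map $z(\xi,\eta)=2z_\xi+r_\eta$ is injective. Let $\alpha(f)$ be the least $\xi$ with $z_\xi\not\leq^*f$. The function $\alpha$ is monotone, and $z(\xi,\eta)\leq f$ implies $\xi<\alpha(f)$. Let $\varphi_f$ be the characteristic function, on $\Om_f$, of
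\[\{z(\xi,e_{\alpha(f)}(\xi))\mid\xi<\alpha(f)\}.\]
This family is coherent. To lift it, form $w_{fg}$ from $v_{\alpha(f)\alpha(g)}$ by replacing each letter $(\xi,\eta)$ with $z(\xi,\eta)$ and deleting the letters outside $\Om_f$.

\emph{Nontriviality.} Suppose that $\psi$ trivializes the family. Let $e(\xi)$ be the unique $\eta$ with $\psi(z(\xi,\eta))\neq0$ if there is exactly one, and $0$ otherwise. Call $S\subseteq\lambda$ \emph{small} if $\{z_\xi\mid\xi\in S\}$ is $\leq$-bounded. For small $S$, a single $\Om_f$ contains $z[S\times\lambda]$. Consequently
\begin{equation}\label{small}
e\res S=^*e_\beta\res S\qquad\text{whenever }S\subseteq\beta\text{ is small}.
\end{equation}
Every uncountable subset of $\lambda$ has a countably infinite small subset, because every uncountable subset of $\Om$ contains a nontrivial convergent sequence.

If $\lambda=\omega_1$, then on some uncountable set $e$ is either constant or everywhere at least $\omega$. The same is then true on a countably infinite small set. This contradicts (\ref{small}), since each $e_\beta$ is an injection into $\omega$.

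If $\lambda>\omega_1$, then by (\ref{small}) each $e_\beta$ differs from $e$ on a countable set. For $\beta$ of cofinality $\omega_1$, choose $\xi_\beta\in D_\beta$ such that $e=e_\beta$ on $[\xi_\beta,\beta)$. By Fodor's Lemma, $\xi_\beta$ has a constant value $\xi$ on a stationary set $S$. By (\ref{next}), for $\beta\in S$ the set $D_\beta\setminus\xi$ is enumerated by starting at $\xi$, applying $e$ at successor steps, and taking suprema at limit steps. So if $\beta<\gamma$ are in $S$, then $D_\beta\setminus\xi$ is an initial segment of $D_\gamma\setminus\xi$. Hence $\beta\in D_\gamma$ and $C_\gamma\cap\beta=C_\beta$. The club $\bigcup_{\beta\in S}C_\beta$ now contradicts the choice of the square sequence.
\end{proof}

\begin{remark}\label{sharp}
Sheaves of sets fail to glue on any uncountable separable metric space $X$ whose compact subsets are countable, such as a Bernstein set. Choose distinct $x_\xi\in X$ for $\xi<\omega_1$, and coherent injections $e_\beta:\beta\to\omega$. Let $\varphi_K(x_\xi)=e_\beta(\xi)$ for a sufficiently large $\beta$ depending on $K$, and let $\varphi_K$ vanish elsewhere. If this family were locally trivial, some local trivialization would be constant on uncountably many $x_\xi$. These would include a nontrivial convergent sequence and its limit, contradicting injectivity. A related ZFC obstruction at $\omega_1$ appears in \cite{BLH2}.
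\end{remark}

\section{The relationship between connectedness and coherence}

It remains to show that $\mathbb Y$ detects the families of the last section. We use Notation \ref{Ynot}.

\begin{thm}\label{detect}
If $\mathbb Y$ is strong shape connected, then every liftable coherent family on $\Om$ is trivial.
\end{thm}

Assume for the rest of the section that $\lim U_f$ is connected. We draw one consequence from $\pi_1$ and another from $\pi_2$. The first is the statement $\lim^1\mathbf A=0$ of \cite{MP}.

\begin{lem}\label{limone}
If the functions $\rho_f:I_f\to\Z$ satisfy $\rho_f=^*\rho_g$ for all $f$ and $g$, then there is a $\rho:\omega\times\omega\to\Z$ with $\rho=^*\rho_f$ for all $f$.
\end{lem}

\begin{proof}
Order $\omega\times\omega$ in type $\omega$. Let $u^N_f\in G_f$ be the ordered product of the elements $x_{i,j}^{\rho_f(i,j)}$, taken over those of the first $N$ pairs which lie in $I_f$. For $f\leq g$, the word $u^N_f\cdot(u^N_g\res f)^{-1}$ is independent of $N$ for large $N$, and these eventual values form a cocycle. The type $\lim W_f$ is a retract of $\lim U_f$, so it is connected. By (B), the cocycle has the form $v_f\cdot(v_g\res f)^{-1}$. Let $\bar v_f$ be the abelianization of $v_f$. The functions $\rho_f-\bar v_f$ then agree exactly on their common domains, and we let $\rho$ be their union.
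\end{proof}

Let $T_f=\{z\res N\mid z\in\Om_f,\ N\in\omega\}$, and let $\mathbf T$ be the inverse system of the groups $\bigoplus_{T_f}\Z$ under restriction. For a finitely supported $d:\Om\to\Z$, define $\hat d:\omega^{<\omega}\to\Z$ by $\hat d(t)=\sum_{z\supseteq t}d(z)$. Note that $\hat d(z\res N)=d(z)$ for all large $N$.

\begin{lem}\label{limtwo}
If $(\varphi_f)$ is liftable, then there are functions $\theta_f:T_f\to\Z$ such that
\begin{equation}\label{theta}
\theta_g\res T_f-\theta_f=^*\hat d_{fg}\qquad\text{whenever }f\leq g.
\end{equation}
\end{lem}

\begin{proof}
Let $S_f$ be a wedge of $2$-spheres indexed by $T_f$, with bonding maps collapsing the extra spheres. Then $(\pi_2S_f)=\mathbf T$, and Postnikov truncation induces a map
\[H:\pi_0\lim S_f\longrightarrow\pi_0\lim K(\mathbf T,2)={\lim}^2\,\mathbf T.\]
We first show that $H$ is zero, and then evaluate it on a point constructed from the lift.

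Let $A_i$ be the set $\{0,\dots,f(i)\}$ with a basepoint added, so that $W_f=\bigvee_i\Sigma A_i$. The generalized Whitehead product
\[\Sigma(A\wedge B)\simeq A*B\longrightarrow\Sigma A\vee\Sigma B\]
is a natural transformation of functors of pointed types $A$ and $B$. Iterating it gives maps $\Sigma(A_0\wedge\dots\wedge A_{N-1}\wedge S^1)\to U_f$, natural in $f$. Their wedge over $N\geq0$ is a pointed map of systems $S_f\to U_f$. In $\pi_2U_f=\Z[G_f]$, the sphere indexed by a sequence $t$ of length $N$ goes to
\[\pm\big(x_{0,t(0)}^{\pm1}-1\big)\cdots\big(x_{N-1,t(N-1)}^{\pm1}-1\big),\]
where the signs depend only on $N$ and on conventions.

Now apply the Magnus expansion $x_{i,j}\mapsto1+\xi_{i,j}$, in noncommuting variables. For $a\in\Z[G_f]$, let $\mu(a)(t)$ be the coefficient of $\xi_{0,t(0)}\cdots\xi_{N-1,t(N-1)}$ in the expansion of $a$. Since $a$ involves finitely many letters, $\mu(a)$ is finitely supported. So $\mu$ is a map of systems into $\mathbf T$. The composite $\mathbf T\to(\pi_2U_f)\to\mathbf T$ multiplies each generator by $\pm1$, and is an isomorphism.

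Let $\tilde U_f$ be the fiber of the retraction $U_f\to W_f$, that is, the universal cover. The map $S_f\to U_f$ lifts naturally to $\tilde U_f$, so the last paragraph shows that $H$ factors through $\pi_0\lim\tilde U_f$. In the fiber sequence
\[\lim\tilde U_f\to\lim U_f\to\lim W_f,\]
the middle term is connected and the second map has a pointed section. Hence $\lim\tilde U_f$ is connected, and $H=0$.

Next let $V_f$ be a wedge of circles indexed by all $z\in\Om$, with a disc $\Delta_z$ attached along the $z$th circle for each $z\notin\Om_f$. This is a $K(F(\Om_f),1)$. For $f\leq g$ we have $V_g\subseteq V_f$, and the inclusion induces restriction on $\pi_1$. Fix pairwise disjoint closed subdiscs, numbered by $N\in\omega$, in the interior of the standard disc. Define $q_f:V_f\to S_f$ by sending the $N$th subdisc of $\Delta_z$, modulo its boundary, to the sphere $z\res N$ by a fixed map of degree one whenever $z\res N\in T_f$. Everything else goes to the basepoint. Since $z\notin\Om_f$, only finitely many subdiscs of $\Delta_z$ are used. So $q_f$ is continuous, and the maps $q_f$ commute with the bonding maps.

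Let $(w_{fg})$ lift the family. We define a point $b$ of $\lim V_f$ as in (A). Let $b(f)$ be the basepoint and $b(f,g)$ a loop spelling $w_{fg}$. The cocycle identity provides the triangles $b(f,g,h)$, and asphericity provides the higher simplices. The cellular chain of $b(f,g,h)$ has boundary $d_{gh}-d_{fh}+d_{fg}$. Since each circle bounds at most one disc, the multiplicity of $\Delta_z$ in that chain is the value of this function at $z$. The maps $q_f$ are constant on $1$-skeleta, so $H(q\circ b)$ is represented by the cocycle
\[(f,g,h)\longmapsto\big(\hat d_{gh}-\hat d_{fh}+\hat d_{fg}\big)\res T_f.\]
As $H=0$, this is the coboundary of a cochain of finitely supported functions $u_{fg}:T_f\to\Z$. The functions $c_{fg}=\hat d_{fg}\res T_f-u_{fg}$ therefore satisfy $c_{fh}=c_{fg}+c_{gh}\res T_f$. For $t\in T_f$, let $t^0\in\Om$ be $t$ followed by zeros, and put $\theta_f(t)=c_{t^0f}(t)$. Then $\theta_g\res T_f-\theta_f=c_{fg}$, which gives (\ref{theta}).
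\end{proof}

\begin{proof}[Proof of Theorem \ref{detect}]
Let $(\varphi_f)$ be liftable and take $(\theta_f)$ from Lemma \ref{limtwo}. It suffices to trivialize the family near an arbitrary $z\in\Om$. We consider only indices $f\geq z$. Change $\varphi_f(z)$ to $0$, and subtract its old value from $\theta_f(z\res N)$ for every $N$. This affects neither triviality nor (\ref{theta}), and it arranges that $d_{fg}(z)=0$.

Let $R_m$ be the set of finite sequences extending $z\res m$. Since $d_{fg}(z)=0$, the function $\hat d_{fg}$ vanishes on $R_m$ for large $m$. By (\ref{theta}), any two of the functions $\theta_f$ therefore agree on the part of their common domain which lies in some $R_m$.

Call $J\subseteq\omega^{<\omega}$ \emph{thin} if $J\setminus R_m$ is finite for every $m$. A thin set lies in some $T_f$, because for each $i$ all but finitely many of its members take the value $z(i)$ at $i$. Moreover $\theta_f\res J$ is independent of such an $f$, up to a finite set. Identify each $R_m\setminus R_{m+1}$ with $\{m\}\times\omega$. The thin sets then become the subsets of the sets $I_g$. By Lemma \ref{limone}, there is a $\theta:\omega^{<\omega}\to\Z$ with $\theta\res J=^*\theta_f\res J$ for every thin $J\subseteq T_f$.

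For each $f$ there is an $m$ such that $\theta=\theta_f$ on $T_f\cap R_m$, since otherwise the two would disagree throughout an infinite thin set. By Lemma \ref{cofinal}, a single $m$ works for all $f$ in a $\leq^m$-cofinal set $\Upsilon$ of functions above $z$. Let $O=\{y\in\Om\mid y\res m=z\res m\}$. Suppose that $f,g\in\Upsilon$ and $y\in O\cap\Om_f\cap\Om_g$. Comparing both indices with $\max(f,g)$ by means of (\ref{theta}), we find for large $N$ that
\[\varphi_g(y)-\varphi_f(y)=\theta_g(y\res N)-\theta_f(y\res N)=0.\]
So the restrictions to $O$ of the functions $\varphi_f$, for $f\in\Upsilon$, have a common extension. Every compact subset of $O$ lies in $\Om_f$ for some $f\in\Upsilon$, so this extension trivializes the family on $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{movable} and \ref{glue}, $\PH$ implies (2)--(5). By Theorem \ref{PH}, these statements are therefore consistent relative to (1). Conversely, (2) implies (3), and (4) implies (5). By Theorem \ref{detect} and Lemma \ref{gluetrivial}, each of (3) and (5) implies that all liftable coherent families on $\Om$ are trivial. Theorem \ref{nontrivial} then shows that $\bb>\omega_1$ and that $\square(\bb)$ fails. By Theorem \ref{square}, $\bb$ is weakly compact in $L$.
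\end{proof}

\begin{thebibliography}{99}

\bibitem{Ban} N. Bannister, \emph{Additivity of derived limits in the Cohen model}, arXiv:2302.07222.

\bibitem{BBM} N. Bannister, J. Bergfalk, and J. T. Moore, \emph{On the additivity of strong homology for locally compact separable metric spaces}, arXiv:2008.13089.

\bibitem{BBMT} N. Bannister, J. Bergfalk, J. T. Moore, and S. Todorcevic, \emph{A descriptive approach to higher derived limits}, arXiv:2203.00165.

\bibitem{BHLH} J. Bergfalk, M. Hru\v{s}\'ak, and C. Lambie-Hanson, \emph{Simultaneously vanishing higher derived limits without large cardinals}, J. Math. Log. \textbf{23} (2023), Paper No. 2250019.

\bibitem{BLH} J. Bergfalk and C. Lambie-Hanson, \emph{Simultaneously vanishing higher derived limits}, Forum Math. Pi \textbf{9} (2021), Paper No. e4.

\bibitem{BLH2} J. Bergfalk and C. Lambie-Hanson, \emph{Infinitary combinatorics in condensed math and strong homology}, arXiv:2412.19605.

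\bibitem{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{DSV} A. Dow, P. Simon, and J. E. Vaughan, \emph{Strong homology and the proper forcing axiom}, Proc. Amer. Math. Soc. \textbf{106} (1989), 821--828.

\bibitem{Haine} P. J. Haine, \emph{Descent for sheaves on compact Hausdorff spaces}, arXiv:2210.00186.

\bibitem{Konig} B. K\"onig, \emph{Local coherence}, Ann. Pure Appl. Logic \textbf{124} (2003), 107--139.

\bibitem{Kunen} K. Kunen, \emph{Set theory: an introduction to independence proofs}, North-Holland, 1980.

\bibitem{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{SSH} S. Marde\v{s}i\'c, \emph{Strong shape and homology}, Springer, 2000.

\bibitem{MP} S. Marde\v{s}i\'c and A. V. Prasolov, \emph{Strong homology is not additive}, Trans. Amer. Math. Soc. \textbf{307} (1988), 725--744.

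\bibitem{Mel} S. A. Melikhov, \emph{Fine shape. I}, arXiv:1808.10228.

\bibitem{Tod} S. Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\end{thebibliography}

\end{document}
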